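\documentclass[10pt]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Non-decomposability via an explicit cocycle]{Non-decomposability of the de Rham complex via an explicit cocycle}
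\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Petrov's theorem that over every perfect field $k$ of characteristic $p$ there is a smooth projective variety of dimension $p+1$ which lifts to $W(k)$ and whose Hodge-to-de Rham spectral sequence does not degenerate. In our example the differential $d:H^p(\cO)\to H^p(\Omega^1)$ is non-zero. We see this by writing down a $p$-cocycle on a finite Heisenberg group scheme and differentiating it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The main result.} Let $k$ be a perfect field of characteristic $p>0$ and let $X_0$ be a smooth proper variety over $k$ that lifts to $W_2(k)$. Deligne and Illusie \cite{DI} showed that the de Rham complex $\dR_{X_0/k}:=F_{X_0/k*}\Omega^\bullet_{X_0/k}$, truncated in degrees $<p$, is the direct sum of its shifted cohomology sheaves. Consequently, for $m<p$ the dimension of $H^m_{\dR}(X_0/k)$ is the sum of the Hodge numbers of degree $m$. They asked whether the entire complex decomposes, and Petrov proved that it need not:

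\begin{thm}[{\cite[Theorem 1.1]{Pet}; Corollary \ref{cor: main} below}]\label{intro: petrov}
For every perfect field $k$ of characteristic $p$ there is a smooth projective $k$-variety $X_0$ of dimension $p+1$, with a smooth projective lift to $W(k)$, for which
\begin{equation}\label{intro: inequality}
\dim_k H^p_{\dR}(X_0/k)<\sum_{i+j=p}\dim_k H^j(X_0,\Omega^i_{X_0/k}).
\end{equation}
Thus the Hodge-to-de Rham spectral sequence of $X_0$ does not degenerate at $E_1$, and $\dR_{X_0/k}$ is not decomposable.
\end{thm}

The proof in \cite{Pet}, surveyed in \cite{Ill}, studies the conjugate spectral sequence. It computes an extension class in the canonical filtration of a derived commutative algebra, and applies the result to the coherent and de Rham cohomology of an abelian scheme with a group action. The class is then shown to be non-zero in the cohomology of the algebraic group $SL_p$, of the finite group $SL_p(\bF_{p^2})$, and, after a Bockstein homomorphism, of $SL_p$ over the integers of a suitable real quadratic field.

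We work instead with the first differential of the Hodge-to-de Rham spectral sequence. It can be computed by hand, and none of the steps above is needed. Theorem \ref{intro: petrov} follows at once from a more precise statement:

\begin{thm}[Section \ref{variety: section}]\label{intro: main}
For every prime $p$ and every $n\geq p+1$ there is a smooth projective scheme $X$ over $\bZ_p$ whose special fiber $X_0$ is geometrically connected of dimension $n$, such that the map
\[
d:H^p(X_0,\cO_{X_0})\to H^p(X_0,\Omega^1_{X_0})
\]
is non-zero.
\end{thm}

The general formulas of \cite{Pet} for the obstruction to decomposing $\tau^{\leq p}\dR_{X_0/k}$ and for the Sen operator are separate results, which we neither use nor reprove.

\subsection{Proof of Theorem \ref{intro: main}.} Let $H$ be the $p$-torsion of a Lubin-Tate formal group of height $2$. The field $\bF_{p^2}$ acts on $H$, and from this pairing we form a Heisenberg group scheme $G$ over $\bZ_p$. Its coordinates are $a,b_1,\ldots,b_{p-1}\in H$ and $s_1,\ldots,s_{p-1}\in\bF_{p^2}$. The proof has three steps.

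\begin{enumerate}
\item A cup product of $p$ explicit $1$-cocycles gives a $p$-cocycle $\xi$ on the special fiber $G_0$. All but one of the functions entering it are $p$th powers, so $d\xi$ consists of the single term $s_1(g_1)^p\cdots s_{p-1}(g_{p-1})^p\,da(g_p)$ (Section \ref{cocycle: section}).
\item Evaluating $d\xi$ on tangent vectors shows that it is not a coboundary. This comes down to the linear independence of the functions $s$ and $s^p$ on $\bF_{p^2}$ (Section \ref{nonvanishing: section}).
\item The class of $d\xi$ stays non-zero on the quotient of a complete intersection of dimension $>p$ by a free action of $G$ (Section \ref{variety: section}).
\end{enumerate}

The choice of $G$ is modeled on Petrov's group $SL_p(\bF_{p^2})\ltimes(E[p]\otimes_{\bF_p}\bF_{p^2}^{\oplus p})$, where $E$ is an elliptic curve with supersingular reduction. The use of a height $2$ group together with the field $\bF_{p^2}$ is his. So is the idea of detecting a class on the unipotent subgroup $\bF_{p^2}^{p-1}\subset SL_p(\bF_{p^2})$, where it becomes a product of $p-1$ classes of degree one \cite[\S 13]{Pet}. What is new here is the cocycle $\xi$, and the observation that its derivative already witnesses non-degeneration.

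The simplest instance of this mechanism is the coordinate function on the non-liftable group $\alpha_p$, a $1$-cocycle with non-zero derivative; see Antieau-Bhatt-Mathew \cite[Proposition 4.12]{ABM}. Cheng \cite{Che} has used explicit cochains on unipotent group schemes over $k$, including Heisenberg groups, to produce differentials on arbitrary pages for varieties that are not required to lift. Step (3) is the Godeaux-Serre construction \cite{Ser}, as developed for group schemes in \cite{Ray}, \cite[\S 2.2]{BMS}, \cite[Theorem 1.2]{ABM} and, over finite residue fields, in \cite[\S 10]{Pet}. We give a direct proof of the case that we need.

\subsection*{Notation.} We put $q=p^2$. The special fiber of a $\bZ_p$-scheme $Y$ is denoted by $Y_0$. The symbol $\Omega^1$ always means ordinary K\"ahler differentials over the ground field, even for singular schemes.

The nerve of a finite group scheme $G$ over a field is denoted by $G^\bullet$. Its face maps $\partial_i:G^{m}\to G^{m-1}$ drop the first entry for $i=0$, multiply the entries number $i$ and $i+1$ for $0<i<m$, and drop the last entry for $i=m$. The differential $\delta=\sum(-1)^i\partial_i^*$ makes $\cO(G^\bullet)$ and $\Omega^1(G^\bullet)$ into complexes, and $d:\cO(G^\bullet)\to\Omega^1(G^\bullet)$ commutes with $\delta$. We write $H^m(G^\bullet,\Omega^1)$ for the cohomology of the second complex. Formulas involving elements of group schemes refer to points with values in arbitrary algebras.

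\section{Preliminaries on the Lubin-Tate group}\label{LT: section}

In this section we construct the group scheme $H$ and compute its group law modulo $p$.

Let $f(x)=px+x^q$. We apply \cite[Theorem 1]{LT} to the ring $W(\bF_q)$ and the series $f$. It provides a unique series $\Phi(x,y)$ with linear part $x+y$ and no constant term such that
\begin{equation}\label{LT: equation}
f(\Phi(x,y))=\Phi(f(x),f(y)),
\end{equation}
and, for each $c\in W(\bF_q)$, a unique series $[c](x)=cx+\ldots$ commuting with $f$. Moreover, $\Phi$ is a commutative formal group law and $c\mapsto[c]$ is a ring homomorphism $W(\bF_q)\to\End(\Phi)$. By uniqueness, $\Phi$ has coefficients in $\bZ_p$, we have $[p]=f$, and $[\zeta](x)=\zeta x$ whenever $\zeta^q=\zeta$.

Consider the finite flat $\bZ_p$-schemes
\[
H=\Spec\bZ_p[a]/(a^q+pa),\qquad S=\Spec\bZ_p[s]/(s^q-s).
\]
The scheme $H$ is the kernel of $[p]$, and we denote its group law by $\oplus$. Over $W(\bF_q)$ the scheme $S$ becomes the set of Teichm\"uller representatives, which we identify with $\bF_q$. Addition in $\bF_q$ is Galois-equivariant, so it makes $S$ a group scheme over $\bZ_p$. Its special fiber is the subgroup $\{s^q=s\}$ of $\bG_a$. The product of coordinates
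\begin{equation}\label{LT: pairing}
S\times H\to H,\qquad (s,a)\mapsto sa
\end{equation}
is biadditive, because over $W(\bF_q)$ it is the action of the ring $W(\bF_q)/p$ on $H$.

On $H_0=\Spec\bF_p[a]/(a^q)$ define functions
\[
e_j(a)=\frac{a^{pj}}{j!}\quad\text{for }0\leq j<p,\qquad e_p(a)=a.
\]
The following lemma says that $a$ behaves like the $p$th divided power of $a^p$.

\begin{lm}\label{LT: divided powers}
On $H_0$ we have $(a\oplus a')^p=a^p+a'^p$, and
\begin{equation}\label{LT: binomial}
e_m(a\oplus a')=\sum_{i+j=m}e_i(a)e_j(a')\qquad\text{for }0\leq m\leq p.
\end{equation}
\end{lm}

\begin{proof}
Since $\Phi(\zeta x,\zeta y)=\zeta\Phi(x,y)$ for all $(q-1)$st roots of unity $\zeta$, the homogeneous components of $\Phi$ have degrees $1,q,2q-1,\ldots$. Every monomial of degree $\geq 2q-1$ is divisible by $x^q$ or $y^q$. Hence $a\oplus a'=a+a'+\Phi_q(a,a')$ on $H_0$, where $\Phi_q$ is the component of degree $q$. The degree $q$ part of (\ref{LT: equation}) reads
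\[
(p-p^q)\Phi_q(x,y)=x^q+y^q-(x+y)^q.
\]
We have $(x+y)^q\equiv(x^p+y^p)^p\bmod p^2$ and $(p-1)!\equiv-1\bmod p$, so
\[
\Phi_q(x,y)\equiv\sum_{j=1}^{p-1}\frac{x^{pj}\,y^{p(p-j)}}{j!\,(p-j)!}\mod p.
\]
This is (\ref{LT: binomial}) for $m=p$. Raising that identity to the $p$th power and using $a^q=0$ gives $(a\oplus a')^p=a^p+a'^p$. The cases $m<p$ now follow from the binomial theorem.
\end{proof}

\section{The Heisenberg group scheme and the cocycle \texorpdfstring{$\xi$}{xi}}\label{cocycle: section}

In this section we define $G$ and construct a cocycle on $G_0$ whose derivative is a monomial.

\begin{definition}\label{cocycle: G}
Let $G=H\times S^{p-1}\times H^{p-1}$. We write its points as $g=(a,s_i,b_i)$, with $i$ running from $1$ to $p-1$, and multiply them by the rule
\begin{equation}\label{cocycle: group law}
(a,s_i,b_i)\cdot(a',s'_i,b'_i)=(a\oplus a',\ s_i+s'_i,\ b_i\oplus b'_i\oplus s'_ia),
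\end{equation}
where $+$ is the group law of $S$. As (\ref{LT: pairing}) is biadditive, $G$ is a finite flat group scheme over $\bZ_p$.
\end{definition}

\begin{pr}\label{cocycle: main}
There is a cocycle $\xi\in\cO(G_0^p)$ such that
\begin{equation}\label{cocycle: dxi}
d\xi=s_1(g_1)^p\cdots s_{p-1}(g_{p-1})^p\,da(g_p),
\end{equation}
where $g_1,\ldots,g_p:G_0^p\to G_0$ are the projections.
\end{pr}

\begin{proof}
We first construct a cocycle with coefficients in the ring
\[
R=\bF_p[t_1,\ldots,t_{p-1}]/(t_1^2,\ldots,t_{p-1}^2).
\]
Put $t=t_1+\ldots+t_{p-1}$. For $j<p$ the element $t^j/j!$ is the $j$th elementary symmetric polynomial in the $t_i$. In particular,
\[
t^{p-1}\neq0,\qquad t_it^{p-1}=0,\qquad t^p=0.
\]
Define elements $\chi_1,\ldots,\chi_p$ and $c_1,\ldots,c_p$ of $R\otimes\cO(G_0)$ by
\begin{align*}
\chi_i&=1-t_ia^p, & c_i&=s_i^p-t_ib_i^p\qquad(1\leq i\leq p-1),\\
\chi_p&=\prod_{i=1}^{p-1}(1+t_ia^p)=\sum_{j=0}^{p-1}e_j(a)t^j, & c_p&=\sum_{j=1}^{p}e_j(a)t^{j-1}.
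\end{align*}
The function $a^p$ is additive on $G_0$, so $\chi_i(gg')=\chi_i(g)\chi_i(g')$ for all $i$. Also $\chi_1\cdots\chi_p=1$. We claim that
\begin{equation}\label{cocycle: crossed}
c_i(gg')=c_i(g)+\chi_i(g)c_i(g')\qquad\text{for }1\leq i\leq p.
\end{equation}
For $i<p$, both sides equal $s_i^p+s_i'^p-t_i(b_i^p+b_i'^p+s_i'^pa^p)$, by (\ref{cocycle: group law}) and the first assertion of Lemma \ref{LT: divided powers}. For $i=p$, formula (\ref{LT: binomial}) gives
\[
c_p(gg')-c_p(g)=\sum_{\substack{l\geq0,\ j\geq1\\ l+j\leq p}}e_l(a)e_j(a')t^{l+j-1}.
\]
This equals $\chi_p(g)c_p(g')$, because the terms of that product with $l+j>p$ are multiples of $t^p=0$.

Thus $c_i$ is a $1$-cocycle with values in the module $R$ on which $G_0$ acts through $\chi_i$. The cup product $\Xi=c_1\cup\ldots\cup c_p$ is given by
\[
\Xi(g_1,\ldots,g_p)=\prod_{i=1}^p\chi_i(g_1\cdots g_{i-1})\,c_i(g_i).
\]
It is a $p$-cocycle with values in $R$, on which $G_0$ now acts through $\chi_1\cdots\chi_p=1$. Choose a linear map $\lambda:R\to\bF_p$ with $\lambda(t^{p-1})=1$. Then $\xi:=\lambda(\Xi)\in\cO(G_0^p)$ is a cocycle.

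Extend $d$ by $R$-linearity. Since $d$ kills $p$th powers, we have $d\chi_i=0$ for all $i$, $dc_i=0$ for $i<p$, and $dc_p=t^{p-1}da$. The element $t^{p-1}$ annihilates every $t_i$, so in computing $d\Xi$ we may set $t_1=\ldots=t_{p-1}=0$ in all the factors other than $c_p(g_p)$. We get
\[
d\Xi=t^{p-1}\,s_1(g_1)^p\cdots s_{p-1}(g_{p-1})^p\,da(g_p),
\]
and applying $\lambda$ gives (\ref{cocycle: dxi}).
\end{proof}

\begin{example}
For $p=2$ the group law of $H_0=\Spec\bF_2[a]/(a^4)$ is $a\oplus a'=a+a'+a^2a'^2$. Taking $\lambda$ to be the coefficient of $t$, we find
\[
\xi(g,g')=s^2a'+b^2a'^2+s^2a^2a'^2,\qquad d\xi=s^2\,da'.
\]
\end{example}

\section{Non-vanishing in group cohomology}\label{nonvanishing: section}

In this section we prove:

\begin{pr}\label{nonvanishing: main}
The class of $d\xi$ in $H^p(G_0^\bullet,\Omega^1)$ is non-zero.
\end{pr}

It is enough to do so after extending scalars. Until the end of the section we take $k=\bF_q$ and write $G$ for $G_0\times_{\bF_p}k$. Let $k[\eps]$ be the ring of dual numbers. The group $G(k[\eps])$ contains the subgroups
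\[
\Gamma=G(k)=\{(0,s_i,0)\}\simeq\bF_q^{p-1},\qquad \fg=\{(\eps\alpha,0,\eps\beta_i)\}\simeq k^p,
\]
the second being the tangent space at the identity. We regard $\alpha,\beta_1,\ldots,\beta_{p-1}$ as a basis of $\fg^\vee$, on which $\Gamma$ acts by $(\gamma\phi)(v)=\phi(\gamma^{-1}v\gamma)$. By (\ref{cocycle: group law}),
\[
(\eps\alpha,0,\eps\beta_i)\cdot(0,s_i,0)=(0,s_i,0)\cdot(\eps\alpha,0,\eps(\beta_i+s_i\alpha)),
\]
so this action is
\begin{equation}\label{nonvanishing: action}
\gamma\alpha=\alpha,\qquad\gamma\beta_i=\beta_i+s_i(\gamma)\alpha.
\end{equation}

A form $\omega\in\Omega^1(G^m)$ can be evaluated on tangent vectors, and so defines a function $G(k[\eps])^m\to k$ that is linear on each tangent space. This is compatible with pullback of forms. Given $\gamma_1,\ldots,\gamma_m\in\Gamma$ and $v\in\fg$, put
\[
v_j=(\gamma_1\cdots\gamma_j)^{-1}v(\gamma_1\cdots\gamma_j),\qquad\sigma_j=(\gamma_1,\ldots,\gamma_j,v_j,\gamma_{j+1},\ldots,\gamma_m)
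\]
for $0\leq j\leq m$. Each $\sigma_j$ is a tangent vector to $G^{m+1}$ depending linearly on $v$. We therefore get a map to the cochains of the finite group $\Gamma$:
\[
I:\Omega^1(G^{m+1})\to C^m(\Gamma,\fg^\vee),\qquad(I\omega)(\gamma_1,\ldots,\gamma_m)(v)=\sum_{j=0}^m(-1)^j\omega(\sigma_j).
\]
This is the classical prism operator attached to conjugation by $v$. It serves as an elementary substitute for Totaro's description of the Hodge cohomology of $BG$ \cite[Theorem 3.1]{Tot}.

\begin{lm}\label{nonvanishing: prism}
We have $I\delta\omega=-\delta I\omega$ for all $\omega\in\Omega^1(G^m)$, $m\geq 1$.
\end{lm}

\begin{proof}
The value of $I\delta\omega$ on $\gamma=(\gamma_1,\ldots,\gamma_m)$ and $v$ is
\[
\sum_{j=0}^m\sum_{i=0}^{m+1}(-1)^{i+j}\omega(\partial_i\sigma_j).
\]
The relation $v_{j-1}\gamma_j=\gamma_jv_j$ gives $\partial_j\sigma_{j-1}=\partial_j\sigma_j$ for $1\leq j\leq m$, and also $\partial_0\sigma_0=\gamma=\partial_{m+1}\sigma_m$. So the terms with $i\in\{j,j+1\}$ cancel in pairs. For $i<j$, the face $\partial_i\sigma_j$ is the tuple $\sigma_{j-1}$ built from $\partial_i\gamma$, with $\gamma_1^{-1}v\gamma_1$ in place of $v$ if $i=0$. For $i>j+1$, it is the tuple $\sigma_j$ built from $\partial_{i-1}\gamma$. These are exactly the terms of $(\delta I\omega)(\gamma)(v)$, each with the opposite sign.
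\end{proof}

\begin{proof}[Proof of Proposition \ref{nonvanishing: main}]
By Lemma \ref{nonvanishing: prism} it suffices to show that $I(d\xi)$ is non-zero in $H^{p-1}(\Gamma,\fg^\vee)$. View $s_i$ as an element of $H^1(\Gamma,k)=\Hom(\Gamma,k)$, and let $\bar s_i$ be the homomorphism $\gamma\mapsto s_i(\gamma)^p$. By (\ref{cocycle: dxi}), the form $d\xi$ vanishes on $\sigma_j$ unless $v_j$ is the last entry, that is, unless $j=p-1$. Since $\alpha(v_{p-1})=\alpha(v)$ and $(-1)^{p-1}=1$ in $k$, we get
\[
I(d\xi)=(\bar s_1\cup\ldots\cup\bar s_{p-1})\cdot\alpha.
\]

By (\ref{nonvanishing: action}), $\fg^\vee$ is an extension of the trivial module $k^{p-1}$ by the trivial module $k\alpha$, and the associated long exact sequence contains
\[
H^{p-2}(\Gamma,k)^{\oplus(p-1)}\xrightarrow{(u_i)\mapsto\sum s_i\cup u_i}H^{p-1}(\Gamma,k)\xrightarrow{\ \cdot\alpha\ }H^{p-1}(\Gamma,\fg^\vee).
\]
So we must check that $\bar s_1\cup\ldots\cup\bar s_{p-1}$ is not in the ideal $(s_1,\ldots,s_{p-1})$ of $H^*(\Gamma,k)$. Let $s,\bar s\in H^1(\bF_q,k)=\Hom(\bF_q,k)$ be the maps $x\mapsto x$ and $x\mapsto x^p$. The K\"unneth formula gives
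\[
H^*(\Gamma,k)/(s_1,\ldots,s_{p-1})\simeq\bigl(H^*(\bF_q,k)/(s)\bigr)^{\otimes(p-1)},
\]
and our class maps to $\bar s\otimes\ldots\otimes\bar s$. The degree one part of the ideal $(s)$ is the line $ks$. It does not contain $\bar s$, because a polynomial $x^p-cx$ cannot have $q>p$ roots. Hence $\bar s\otimes\ldots\otimes\bar s\neq0$.
\end{proof}

\section{Liftable variety with non-degenerate Hodge-to-de Rham spectral sequence}\label{variety: section}

In this section we transfer the class $d\xi$ to a smooth projective variety. The two lemmas below hold for any finite flat group scheme $G$ over $\bZ_p$. All actions are on the right.

\begin{lm}\label{variety: construction}
For every $n\geq1$ there exist
\begin{enumerate}
\item a linear action of $G$ on an affine space $V$ over $\bZ_p$, with projectivization $P$;
\item a $G$-stable open subscheme $U\subset P$ that is a $G$-torsor over a smooth $\bZ_p$-scheme $Q$;
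\item a closed subscheme $X\subset Q$, smooth and projective of relative dimension $n$ over $\bZ_p$, whose preimage $Z\subset U$ is cut out in $P$ by $r=\dim P_0-n$ homogeneous $G$-invariant polynomials $f_1,\ldots,f_r$ of positive degrees.
\end{enumerate}
The scheme $X_0$ is non-empty and geometrically connected.
\end{lm}

\begin{proof}
Let $A=\cO(G)^\vee$ be the group algebra of $G$, viewed as an affine space over $\bZ_p$. The points of $G$ are units of $A$ of augmentation $1$. Let $G$ act on $V=A^{n+1}$ by right multiplication, and let $U\subset P$ be the locus where at least one of the $n+1$ components is a unit. The action on $U$ is free: if $ug=cu$ for a unit $u$ and a scalar $c$, then $g=c$, and the augmentation gives $c=1$. The non-units form a proper closed subset of $A_0$, so $P_0\setminus U_0$ has codimension $\geq n+1$, that is, dimension $<r$.

We use the standard facts on quotients by finite flat group schemes \cite[Exp.~V, Th\'eor\`eme 4.1]{SGA3}. The quotient $\overline Q=P/G=\Proj\cO(V)^G$ is projective over $\bZ_p$, the map $P\to\overline Q$ is finite and surjective, $U$ is the preimage of an open subscheme $Q\subset\overline Q$, and $U\to Q$ is a $G$-torsor. Flatness over $\bZ_p$ and geometric regularity of the fibers descend along $U\to Q$, so $Q$ is smooth. Also $\dim(\overline Q_0\setminus Q_0)<r$. Embed $\overline Q$ into some $\bP^M_{\bZ_p}$ by invariant polynomials of a common degree.

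Poonen's Bertini theorem \cite[Theorem 1.2]{Poo} gives the following. If $Y\subset\bP^M_{\bF_p}$ is a smooth locally closed subscheme of pure dimension $m$, and $\Sigma$ is a finite set of closed points outside $Y$, then some hypersurface avoids $\Sigma$ and meets $Y$ in a smooth (possibly empty) scheme of pure dimension $m-1$. Apply this $r$ times, starting from $Y=Q_0$. At each step let $\Sigma$ consist of one point on every irreducible component of what remains of $\overline Q_0\setminus Q_0$. We obtain $r$ hypersurfaces whose intersection with $\overline Q_0$ lies in $Q_0$ and is smooth of dimension $n$.

Lift their equations to $\bZ_p$, and let $X\subset\overline Q$ be the common zero locus of the lifts. By the Jacobian criterion, $X\cap Q$ is smooth of relative dimension $n$ in a neighborhood of $X_0$. As $X$ is proper over $\bZ_p$, this neighborhood is all of $X$. The lifted equations pull back to the required polynomials $f_1,\ldots,f_r$. Finally, $Z_0$ is finite over $X_0$ and is cut out by $r$ equations, so it is a complete intersection of dimension $n\geq1$ in $P_0$. It is therefore non-empty and geometrically connected, and so is its image $X_0$.
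\end{proof}

\begin{lm}\label{variety: lefschetz}
Let $X$ be as in Lemma \ref{variety: construction} and let $m<n$. Suppose that $\xi\in\cO(G_0^m)$ is a cocycle such that $d\xi$ is non-zero in $H^m(G_0^\bullet,\Omega^1)$. Then $d:H^m(X_0,\cO)\to H^m(X_0,\Omega^1)$ is non-zero.
\end{lm}

\begin{proof}
The proof takes place over $\bF_p$, and we drop the subscript $0$. Let $K\subset V$ be the affine cone $f_1=\ldots=f_r=0$, and let $K^\circ=K\setminus\{0\}$. The scheme $K$ is Cohen-Macaulay of dimension $n+1$, so its local cohomology at the vertex satisfies
\begin{equation}\label{variety: depth}
H^j_{\{0\}}(K,\cO)=0\qquad\text{for }j\leq n.
\end{equation}
Since $H^j(K^\circ,\cO)=\bigoplus_{l\in\bZ}H^j(Z,\cO(l))$, it follows that
\begin{equation}\label{variety: negative}
H^j(Z,\cO(-l))=0\qquad\text{for }j<n,\ l>0.
\end{equation}

For a $G$-scheme $T$, let $T_\bullet$ be the nerve of the action. It is a simplicial scheme with terms $T_i=T\times G^i$, and it projects to $G^\bullet$. For a sheaf $\cF$ on $T_\bullet$ there is a spectral sequence \cite[\S5.2]{Del}
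\begin{equation}\label{variety: spectral sequence}
E_1^{ij}=H^j(T_i,\cF_i)\Rightarrow H^{i+j}(T_\bullet,\cF),
\end{equation}
and likewise for cohomology with support in a $G$-stable closed subscheme. If $T\to Y$ is a $G$-torsor, then by flat descent a quasi-coherent sheaf on $Y$ has the same cohomology as its pullback to $T_\bullet$. In particular, $\xi$ pulls back to a class $\xi_Q\in H^m(U_\bullet,\cO)=H^m(Q,\cO)$. We will show that $d(\xi_Q|_X)\neq0$.

First we show that $d\xi_Q$ has non-zero image in $H^m(X,\Omega^1_Q|_X)$. Let $\widetilde U\subset V\setminus\{0\}$ be the preimage of $U$, so that $K^\circ$ is the preimage of $X$ in $\widetilde U$. Consider the sheaf $\cF=\Omega^1_{V_\bullet}\otimes_{\cO_{V_\bullet}}\cO_{K_\bullet}$ on $K_\bullet$. Pullback of forms and restriction of sheaves give a commutative diagram
\[
\begin{tikzcd}
H^m(Q,\Omega^1_Q)\arrow[r]\arrow[d] & H^m(\widetilde U_\bullet,\Omega^1)\arrow[d] & H^m(G^\bullet,\Omega^1)\arrow[l]\arrow[d,"u"]\\
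H^m(X,\Omega^1_Q|_X)\arrow[r] & H^m(K^\circ_\bullet,\cF) & H^m(K_\bullet,\cF).\arrow[l,"w"']
\end{tikzcd}
\]
Since $d$ commutes with pullback, $d\xi_Q$ and $d\xi$ have the same image in $H^m(\widetilde U_\bullet,\Omega^1)$. So it is enough to see that $u$ and $w$ are injective.

The vertex is fixed by $G$, so it defines a section $G^\bullet\to K_\bullet\subset V_\bullet$ of the projection. Pullback of forms along this section gives a left inverse of $u$. Next, the direct image of $\Omega^1_{V\times G^i}$ on $V$ is the free module $(\Omega^1_V\otimes\cO(G^i))\oplus(\cO_V\otimes\Omega^1(G^i))$. Hence the direct image of $\cF_i$ on $K$ is a free $\cO_K$-module. By (\ref{variety: depth}) and (\ref{variety: spectral sequence}), the $m$th cohomology of $\cF$ with support in $\{0\}\times G^\bullet$ vanishes. Thus $w$ is injective.

It remains to show that $H^m(X,\Omega^1_Q|_X)\to H^m(X,\Omega^1_X)$ is injective. As $X$ and $Q$ are smooth, we have an exact sequence
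\[
0\to\cN\to\Omega^1_Q|_X\to\Omega^1_X\to0.
\]
The conormal bundle $\cN$ pulls back to $\bigoplus_{l=1}^r\cO_Z(-\deg f_l)$ on $Z$. By flat descent, (\ref{variety: spectral sequence}) and (\ref{variety: negative}), we get $H^m(X,\cN)=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro: main}]
Apply Lemma \ref{variety: construction} to the group scheme of Definition \ref{cocycle: G}. By Propositions \ref{cocycle: main} and \ref{nonvanishing: main}, the hypothesis of Lemma \ref{variety: lefschetz} holds with $m=p<n$.
\end{proof}

\begin{cor}\label{cor: main}
Let $k$ be a perfect field of characteristic $p$, and let $X$ be the scheme of Theorem \ref{intro: main} with $n=p+1$. Then $X_k$ is a smooth projective variety of dimension $p+1$, it has the smooth projective lift $X_{W(k)}$, and it satisfies (\ref{intro: inequality}). Neither $\dR_{X_k/k}$ nor $\tau^{\leq p}\dR_{X_k/k}$ is decomposable.
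\end{cor}

\begin{proof}
The map of Theorem \ref{intro: main} stays non-zero after extending scalars to $k$. It is the differential $E_1^{0,p}\to E_1^{1,p}$ of the spectral sequence $E_1^{ij}=H^j(X_k,\Omega^i)\Rightarrow H^{i+j}_{\dR}(X_k/k)$. Hence $\dim E_\infty^{0,p}<\dim E_1^{0,p}$, which gives (\ref{intro: inequality}). Both complexes in the last assertion have $H^p_{\dR}(X_k/k)$ as their $p$th hypercohomology. By the Cartier isomorphism, a decomposition of either one would turn (\ref{intro: inequality}) into an equality.
\end{proof}

\begin{rem}
Petrov also states his theorem in terms of the conjugate spectral sequence $E_2^{ij}=H^i(X_k^{(1)},\Omega^j)\Rightarrow H^{i+j}_{\dR}(X_k/k)$: the differential
\[
d_{p+1}:H^0(X_k^{(1)},\Omega^p)\to H^{p+1}(X_k^{(1)},\cO)
\]
is non-zero \cite[Corollary 10.7]{Pet}. This holds for our example too. By (\ref{intro: inequality}), some $d_r:E_r^{ij}\to E_r^{i+r,j-r+1}$ with $i+j\leq p$ is non-zero, and necessarily $r\leq j+1$. Drinfeld's refinement of the Deligne-Illusie theorem \cite[Theorem 1.6]{LM} says that, for a smooth variety liftable to $W_2(k)$, every truncation of the de Rham complex in $p$ consecutive degrees is decomposable. Hence $d_r=0$ for $r\leq p$, which leaves only $r=p+1$ and $(i,j)=(0,p)$.
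\end{rem}

\end{document}
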